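\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\Al}{\mathbb A}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Anosov models for non singular transformations without an invariant probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ergodic non singular transformation whose Hellinger integrals decay on average like a large negative power of $\log n$ is isomorphic to the restriction of a $C^1$ Anosov diffeomorphism of $\TT^2$ to an invariant set of almost full area. Decay on average, with no rate, is equivalent to the absence of an absolutely continuous invariant probability. Nothing is assumed about entropy, eigenvalues or Krieger type. The theorem applies to type $\mathrm{III}_1$ Bernoulli shifts, type $\mathrm{III}_\lambda$ odometers, recurrent simple random walks and the Hajian--Kakutani transformation.
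\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an ergodic, invertible, non singular transformation of a non atomic standard probability space $(X,\mathcal B,\mu)$. An \emph{Anosov model} of $T$ is a $C^1$ Anosov diffeomorphism $f$ of $\TT^2$, together with an invariant set $E$ of positive area, such that $(E,\Leb,f)$ is isomorphic to $T$. The transformation $T$ has no absolutely continuous invariant probability (a.c.i.p.) exactly when the Hellinger integrals $\rho(n)=\int\sqrt{T^{n\prime}}\,d\mu$ tend to zero in the Ces\`aro sense. Here we show that a logarithmic rate,
\[
\frac1L\sum_{n=1}^L\rho(n)=O\big((\log L)^{-102}\big),
\]
suffices for $T$ to have an Anosov model. Thus, on an ergodic component of area, a uniformly hyperbolic diffeomorphism can be an adding machine, a random walk, or an infinite measure preserving transformation of zero entropy.

Bernoulli shifts without an a.c.i.p.\ go back to Krengel \cite{Kre} and Hamachi \cite{Ham}. Krengel and Weiss asked which Krieger types such shifts can have. Kosloff \cite{Ko1} proved that a conservative half stationary shift on two symbols is of type $\mathrm{II}_1$ or $\mathrm{III}_1$; see \cite{BKV} for general marginals. For Anosov diffeomorphisms the corresponding question depends on smoothness. Gurevich and Oseledets \cite{GO} showed that a conservative $C^2$ Anosov diffeomorphism preserves a probability equivalent to volume. Kosloff \cite{Ko2}, inspired by the work of Bruin and Hawkins \cite{BH} on expanding maps, constructed $C^1$ Anosov diffeomorphisms of type $\mathrm{III}_1$ from specially designed Markov measures.

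In the present paper the transformation is prescribed in advance, up to isomorphism. This is the non singular form of the smooth realization problem, about which little has been known \cite{DS}. Krengel's generator theorem \cite{Kre} yields differentiable models, but with no control on the absolute continuity of the measure; see \cite{Ho}. Katznelson's circle diffeomorphisms \cite{Kat} carry Lebesgue measure, but realize product odometers only up to orbit equivalence. For probability preserving transformations, a recent preprint \cite{OAI} gives a zero entropy example with no volume preserving $C^\infty$ model.

The proof embeds $T$ in a horseshoe with summable gaps. Such horseshoes are due to Bowen \cite{Bo}, and Robinson and Young \cite{RY} used them for Anosov diffeomorphisms. As in \cite{BH,Ko2}, a symbolic measure is turned into Lebesgue measure by prescribing the sizes of cylinders. The obstacle is that a $C^1$ horseshoe is almost a product at small scales, while the past and the future of $T$ may determine each other. We let the horizontal subdivision depend on the past, and the vertical one on the future, but only through symbols which are resolved at a much coarser scale. We then code $T$ so that every dependence can be announced early enough. As in Krengel's theorem, the announcements are stored in the long stretches between visits to a given set.

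Two questions remain open. I do not know whether the logarithmic rate can be dropped, or whether $E$ can be made to have full area. The exponent $102$ has not been optimized.

\section{Preliminaries}

\subsection{Non singular transformations}
Throughout, $T$ is as in the introduction. In particular it is conservative and aperiodic. We write $T^{n\prime}=d(\mu\circ T^n)/d\mu$. An isomorphism is an equivariant Borel bijection between conull invariant sets which preserves the measure class. Invariant null sets are discarded without mention. See \cite{Aa} for background.

\subsection{The Hellinger integral and sparse sets}
Let $U\xi=\sqrt{T'}\cdot\xi\circ T$ be the Koopman operator, so that $\rho(n)=\langle U^n1,1\rangle$. The densities of a.c.i.p.'s are the squares of the non negative $U$-invariant unit vectors. By the mean ergodic theorem, there is no a.c.i.p.\ if and only if $\sum_{n\le L}\rho(n)=o(L)$.

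\begin{defn}
A set $B$ of positive measure is \emph{sparse} if there is $C$ such that, for almost every $x$ and every interval $I\subset\ZZ$ with $|I|\ge2$,
\[
\#\{n\in I:\ T^nx\in B\}\le C|I|(\log|I|)^{-100}.
\]
\end{defn}

\begin{lem}\label{lem:sparse}
If some non zero $\xi\ge0$ in $L^2(\mu)$ satisfies $\sum_{n=1}^L\langle U^n\xi,\xi\rangle=O(L(\log L)^{-102})$, then $T$ has a sparse set.
\end{lem}

\begin{proof}
Let $K_j(x)=\#\{|n|\le2^j:\ U^n\xi(x)\ge\xi(x)\}$. Then
\[
\int K_j\,\xi^2\,d\mu\le\sum_{|n|\le2^j}\langle U^n\xi,\xi\rangle=O(2^jj^{-102}).
\]
Hence $\sum_jj^{100}2^{-j}K_j$ is finite almost everywhere on $\{\xi>0\}$, and it is bounded on a set $B$ of positive measure. Let $|I|\le2^j$. Among the $n\in I$ with $T^nx\in B$, choose $n_0$ minimizing $U^n\xi(x)$. By the chain rule, each such $n$ satisfies $U^{n-n_0}\xi(T^{n_0}x)\ge\xi(T^{n_0}x)$. So there are at most $K_j(T^{n_0}x)=O(2^jj^{-100})$ of them.
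\end{proof}

\subsection{Markers}
Put
\[
L_j=(j!)^3,\qquad d_j=L_j/j^2=jL_{j-1}.
\]
Given $Y_j\subset X$ and $x\in X$, the times $t$ with $T^tx\in Y_j$ are the \emph{$j$-markers}. They cut $\ZZ$ into intervals called \emph{$j$-blocks}, each of which begins with a marker. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:markers}
For every $j_0\ge100$ there are Borel sets $Y_{j_0}\supset Y_{j_0+1}\supset\cdots$ such that all $j$-blocks have length in $[L_j,2L_j]$ and, for almost every $x$ and all large $j$, the time $0$ is at distance at least $2d_j$ from the endpoints and midpoints of the $j$-blocks.
\end{lem}

\subsection{Whitney's extension theorem}
We use the $C^1$ case, with the gradient bound given by Whitney's construction.

\begin{fact}[{\cite{Wh}, \cite[Chapter VI]{St}}]\label{fact:whitney}
There is an absolute constant $C$ with the following property. Let $K\subset\RR^2$ be compact, let $F:K\to\RR^2$ be $\beta$-Lipschitz, and let $H$ be a continuous matrix function on $K$ with $\|H\|\le\beta$. Suppose that $F(z')-F(z)-H(z)(z'-z)=o(|z'-z|)$ uniformly on $K$. Then $F$ has a $C^1$ extension to $\RR^2$ with $\|DF\|\le C\beta$.
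\end{fact}

\section{Anosov models}

\subsection{Weighted codes and fat horseshoes}
Let $\Al$ be an alphabet with $M$ letters. A \emph{code} is an injective Borel map $y:X\to\Al^\ZZ$ with $y_t(Tx)=y_{t+1}(x)$. We call $t\in\ZZ$ a \emph{site}, $|t|$ its \emph{depth}, and $0$ the \emph{origin}. The two \emph{sides} are $\{t\ge0\}$ and $\{t<0\}$. A site $i$ \emph{precedes} $t$ if $0\le i<t$ or $t<i<0$.

A \emph{system of weights} consists of strictly positive probability vectors $q_t(x)$ on $\Al$, Borel in $x$. Put
\[
D_x(t)=-\sum_{i\text{ precedes }t}\log q_i(x)(y_i(x)),\qquad a_n(x)=e^{-D_x(n)},\qquad b_m(x)=e^{-D_x(-m-1)}.
\]
Up to constants, $a_n$ and $b_m$ will be the width and height of the cylinder on $[-m,n)$. Consider the following conditions, with parameters $\eta,t_0,\varepsilon$.

\begin{itemize}
\item[(W1)] $q_t(x)$ is uniform for $|t|\le t_0$.
\item[(W2)] Let $\delta_t(x,\alpha)=|\log q_{t-1}(Tx)(\alpha)-\log q_t(x)(\alpha)|$ and
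\[
\eta_n=\sup_x\Big(\sum_{|t|\ge n}\delta_t(x,y_t(x))+\sup_{|t|\ge n,\ \alpha\in\Al}\delta_t(x,\alpha)\Big).
\]
Then $\eta_0\le\eta$ and $\eta_n\to0$.
\item[(W3)] Let $y(x)=y(x')$ on $[-m,n)$, where $m,n\ge0$. If $q_n(x)\ne q_n(x')$, then $a_n\le\varepsilon(n+1)^{-3}b_m$ at $x$ or at $x'$. If $q_{-m-1}(x)\ne q_{-m-1}(x')$, then $b_m\le\varepsilon(m+1)^{-3}a_n$ at $x$ or at $x'$.
\item[(W4)] There are a set $G$ of positive measure, a constant $C$ and arbitrarily large $j$ such that, for $x\in G$ and $m,n\in[j,3j]$,
\[
\mu\{x'\in G:\ y(x')=y(x)\text{ on }[-m,n)\}\le Ca_n(x)b_m(x).
\]
\end{itemize}

Writing $e^{\pm\eta}$ for a factor in $[e^{-\eta},e^\eta]$, conditions (W1) and (W2) give
\begin{equation}\label{eq:shift}
a_{n+1}(x)=e^{\pm\eta}a_n(Tx)/M,\qquad b_{m+1}(Tx)=e^{\pm\eta}b_m(x)/M.
\end{equation}
Consequently
\begin{equation}\label{eq:exp}
a_n,\ b_n\in[(e^{-\eta}/M)^n,(e^\eta/M)^n].
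\end{equation}

\begin{prop}\label{prop:geometry}
There are an absolute constant $\eta\in(0,1/100)$ and arbitrarily large $M$ with the following property. For every sufficiently large $t_0$ there is $\varepsilon>0$ such that, if $T$ has a code and weights satisfying {\rm(W1)--(W4)}, then $T$ has an Anosov model.
\end{prop}

\begin{proof}
\emph{The linear horseshoe.} Let $A=\left(\begin{smallmatrix}p&-1\\1&0\end{smallmatrix}\right)$ with $p$ a large integer. Its eigenvalues are $\lambda>1$ and $1/\lambda$, with eigenvectors $e^u=(1,1/\lambda)$ and $e^s=(1/\lambda,1)$. Give the point $(1-\eta/2)(ue^u+ve^s)$ the coordinates $(u,v)$. For large $p$ the coordinate square $Q=[0,1]^2$ embeds in $\TT^2$.

The integer vector $(\alpha,0)$ has coordinates $(\alpha\theta,-\alpha\theta/\lambda)$, where $\theta^{-1}=(1-\eta/2)(1-\lambda^{-2})$. Put $c_\alpha=\alpha\theta/\lambda$ and $I_\alpha=[c_\alpha,c_\alpha+1/\lambda]$, and let $M$ be maximal with $I_M\subset(0,1)$. Identify $\Al$ with $\{1,\dots,M\}$. On $I_\alpha\times[0,1]$ the toral automorphism is
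\[
A(u,v)=(\lambda(u-c_\alpha),\ c_\alpha+v/\lambda).
\]
The intervals $I_\alpha$ and the $M+1$ gaps around them form the \emph{linear partition} of $[0,1]$. For large $p$ the total length $\gamma$ of the gaps is at most $\eta$.

\emph{The embedding.} Let $\kappa_t=\min(1,t_0^2/t^2)$. Let $P_t(x)$ be the partition of $[0,1]$ with the same pieces in the same order, in which the gaps are scaled by $\kappa_t$ and the letter $\alpha$ has length $(1-\kappa_t\gamma)q_t(x)(\alpha)$. It is the linear partition if $|t|\le t_0$.

Take the interval of $y_0$ in $P_0$, subdivide it by an affine copy of $P_1$, take the interval of $y_1$, and continue. These intervals shrink to a point $\Phi^u(x)$. Define $\Phi^s(x)$ in the same way from $t=-1,-2,\dots$, and put $\Phi=(\Phi^u,\Phi^s)$. Since $\sum\kappa_t<\infty$, the lengths of the $n$-th intervals are comparable to $a_n$ and $b_n$.

Define $\Psi(x)$ like $\Phi(x)$, with $P_t'(x)=P_{t-1}(Tx)$ in place of $P_t(x)$. Then
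\begin{equation}\label{eq:conj}
A\Psi(x)=\Phi(Tx),\qquad|\Psi(x)-\Phi(x)|\le2\lambda^{1-t_0}.
\end{equation}
The logarithmic ratios of corresponding pieces of $P_t'$ and $P_t$, gaps included, obey bounds as in (W2), with constants $\eta_n'\to0$ and $\eta_0'\le10\eta$. Let $J^u(x)$ be the product over $t\ge0$ of the ratios for the letters $y_t(x)$. Let $J^s(x)$ be the product over $t<0$, and $J=\operatorname{diag}(J^u,J^s)$. Then $J=I+O(\eta)$.

\emph{Whitney's condition.} Fix $x\ne x'$, and write $\Delta$ for the difference of values at $x'$ and $x$. Let $[-m,n)$ be the largest window, with $0\le m,n\le\infty$, on which $(y_t,P_t,P_t')$ is the same for both points. Call the positive side \emph{split} if only the letters differ at $n$, and \emph{bent} if one of the partitions differs there. Use the same words for the negative side, at $-m-1$. On a side with infinite index, the coordinates of $\Delta\Phi$ and $\Delta\Psi$ vanish. Below, $c$ and $C'$ denote positive constants which depend only on $p$ and $t_0$.

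Suppose the positive side is split. A gap separates the two points, so
\begin{equation}\label{eq:sep}
|\Delta\Phi^u|\ge c\,\kappa_na_n.
\end{equation}
Up to a countable set, the interval between $\Phi^u(x)$ and $\Phi^u(x')$ is a union of pieces of levels $t\ge n$ which branch off the nested intervals of $x$ or of $x'$. The interval between $\Psi^u(x)$ and $\Psi^u(x')$ is the union of the corresponding pieces. Comparing them one by one gives
\[
\Delta\Psi^u=J^u(x)(1+O(\eta_n'))\,\Delta\Phi^u.
\]
The same holds on the negative side when it is split.

Suppose the positive side is bent. Apply (W3) to $x,x'$ or to $Tx,Tx'$, and use \eqref{eq:shift}. This shows that $m<\infty$ and
\begin{equation}\label{eq:bent}
a_n\le C'\varepsilon\,n^{-3}b_m.
\end{equation}
If $n\ge1$, a bent negative side gives the symmetric inequality. So for small $\varepsilon$ both sides cannot be bent. In the present case the negative side is therefore split, and $m\le2n$ by \eqref{eq:exp}. By \eqref{eq:sep} for the negative side and \eqref{eq:bent}, we may take $\varepsilon$ so small that
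\[
|\Delta\Phi^u|+|\Delta\Psi^u|\le3a_n\le\frac\eta n|\Delta\Phi|.
\]
Hence for $n\ge1$, with $l=\min(m,n)$ and absolute implied constants,
\[
|\Delta\Psi-J(x)\Delta\Phi|=O\Big(\eta_l'+\frac\eta{l+1}\Big)|\Delta\Phi|,\qquad\|\Delta J\|=O(\eta_l').
\]
If $n=0$, then $|\Delta\Phi|$ is at least the smallest gap of the linear partition. For large $t_0$, \eqref{eq:conj} then gives $|\Delta\Psi-\Delta\Phi|\le\eta|\Delta\Phi|$.

These estimates also show that $\Phi$ is injective, and that $l\to\infty$ uniformly as $|\Delta\Phi|\to0$. So $F(\Phi(x))=\Psi(x)-\Phi(x)$ and $H=J-I$ extend continuously to the closure $K$ of $\Phi(X)$, where they satisfy Fact~\ref{fact:whitney} with $\beta=O(\eta)$.

The distance from $K$ to $\partial Q$ is at least $2\zeta$, with $\zeta>0$ independent of $t_0$. Multiply the extension of $F$ by a cutoff which equals $1$ on $K$, is supported in the $\zeta$-neighborhood of $K$ and has gradient $O(1/\zeta)$. By \eqref{eq:conj}, for large $t_0$ the product $\tilde F$ still has derivative $O(\eta)$. Fix $\eta$ so that this bound is below $1/10$. Then $\mathrm{id}+\tilde F$ is a diffeomorphism of $\TT^2$. The map $f=A\circ(\mathrm{id}+\tilde F)$ is Anosov, by the cone criterion applied to $\{|v|\le|u|\}$ and $\{|u|\le|v|\}$, and $f\circ\Phi=\Phi\circ T$.

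\emph{Absolute continuity.} Take $j$ as in (W4) and put $\tau=M^{-2j}$. Let $n(x)$ and $m(x)$ be the least indices with $a_{n(x)}\le\tau$ and $b_{m(x)}\le\tau$. They lie in $[j,3j]$ by \eqref{eq:exp}. Let $R(x)\ni\Phi(x)$ be the product of the $n(x)$-th horizontal and the $m(x)$-th vertical interval.

For $x,x',m,n$ as above, if $n\ge n(x)$ and $m\ge m(x)$ then $R(x)=R(x')$. Otherwise the rectangles are disjoint. Indeed, suppose $n<n(x)$, so that $a_n>\tau$. If the positive side is split, the horizontal intervals are disjoint. If it is bent, then $b_m>a_n>\tau$ and the negative side is split, so the vertical intervals are disjoint. The case $n\ge n(x)$, $m<m(x)$ is symmetric.

Thus $\Phi_*(\mu|_G)$ is carried by disjoint rectangles of diameter $O(\tau)$. By (W4), each has measure at most a fixed multiple of its area. Letting $j\to\infty$ shows that $\Phi_*(\mu|_G)$ is bounded by a multiple of $\Leb$. The translates of $G$ cover $X$ and $f$ preserves null sets, so $\Phi_*\mu\ll\Leb$. The set $E$ on which the density is positive is invariant modulo null sets, and $\Phi$ is an isomorphism onto $(E,\Leb,f)$.
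\end{proof}

\subsection{Statement of the main theorem and its consequences}

\begin{thm}\label{thm:main}
Suppose that $T$ has a sparse set. This holds in particular if
\[
\frac1L\sum_{n=1}^L\rho(n)=O\big((\log L)^{-102}\big).
\]
Then for every $\beta>0$ there are a $C^1$ Anosov diffeomorphism $f$ of $\TT^2$ and an invariant set $E$ with $\Leb(E)>1-\beta$ such that $(E,\Leb,f)$ is isomorphic to $(X,\mu,T)$.
\end{thm}

\begin{cor}\label{cor:infinite}
Suppose that $T$ preserves a $\sigma$-finite measure $m\sim\mu$, and that some set $B$ with $0<m(B)<\infty$ satisfies $\sum_{n\le L}m(B\cap T^{-n}B)=O(L(\log L)^{-102})$. Then $T$ is isomorphic, as a measure preserving transformation, to a $C^1$ Anosov diffeomorphism with an absolutely continuous infinite invariant measure.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:sparse} to $\xi=1_B\sqrt{dm/d\mu}$, and transport $m$ by the isomorphism.
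\end{proof}

\begin{cor}\label{cor:bernoulli}
Let $P=\prod_kP_k$ be a non atomic product measure, over any standard base, for which the shift is non singular and ergodic. If
\[
d(n):=\sum_{k\in\ZZ}\big\|\sqrt{P_k}-\sqrt{P_{k-n}}\big\|_2^2\ge204\log\log n
\]
for all large $n$, then the shift has an Anosov model.
\end{cor}

\begin{proof}
We have $\rho(n)=\prod_k\big(1-\frac12\|\sqrt{P_k}-\sqrt{P_{k-n}}\|_2^2\big)\le e^{-d(n)/2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Let $B$ be sparse. Replacing $\mu$ by a multiple of $\sum_ne^{-|n|}\mu\circ T^n$, we may assume $|\log T'|\le1$. Fix increasing finite partitions $\mathcal Q_k$ which separate points, with at most $2^k$ atoms in $\mathcal Q_k$.

Take $\eta$ and $M\ge100/\eta$ from Proposition~\ref{prop:geometry}, then a large $t_0$, then $\varepsilon$. The alphabet consists of two \emph{brackets} $\langle\,,\rangle$ and the \emph{digits} $1,\dots,N$, where $N=M-2$. Finally take $k_0$ large in terms of all these constants and of $B$. Inequalities involving $k$ are asserted for $k\ge k_0$. Use the markers of Lemma~\ref{lem:markers} with $j_0=2k_0$.

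\subsubsection{The code}
A \emph{$k$-territory} is a $(2k+3)$-block $S$. Let $\nu(S)$ be the number of visits to $B$ during $S$, and call $S$ \emph{occupied} if $\nu(S)\ge1$. A \emph{$k$-span} consists of the first $\ell_k=\lfloor k^{-20}L_{2k}\rfloor$ sites of a $2k$-block. We have
\begin{equation}\label{eq:sizes}
e^k\le L_{2k+3}\le\min\big(e^{k^2/2},\ k^{10}L_{2k}/2\big),\qquad\ell_{k+1}\le k^{-10}d_{2k},\qquad k^{68}\nu(S)\le\ell_k.
\end{equation}
The last inequality is the only use of sparseness.

Initially all sites are empty. At stage $k=k_0,k_0+1,\dots$ we fill some empty sites in each occupied $k$-territory $S$. Write $\nu=\nu(S)$, let $z\in Y_{2k+3}$ be the point of the orbit at the beginning of $S$, and measure positions from there. The \emph{record} of $S$ lists:
\begin{itemize}
\item the length of $S$ and the positions of its $j$-markers, for $2k\le j\le2k+3$;
\item the positions $v$ of its visits to $B$, each with the atom of $\mathcal Q_k$ containing $T^vz$ and the integer $\lfloor k^2\log T^{v\prime}(z)\rfloor$;
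\item if $k>k_0$, the records and the words (defined below) of the occupied $(k-1)$-territories in $S$.
\end{itemize}
Apart from the earlier records this takes $O(k^{12}\nu)$ symbols. By induction the whole record takes $O(k^{13}\nu)$ symbols. Stage $k$ has three steps.

\emph{Messages.} The \emph{message} of a $2k$-block in $S$ is the record of $S$ together with the rank of the block in $S$. Encode it injectively as a string in the digits $1,2$, preceded by $3$ and followed by $4$, of length at most $k^{14}\nu$. Replace each digit $\alpha$ by a \emph{packet} $\langle\alpha1\cdots1\rangle$ of length $k^{20}$. Write the packets in order on the leftmost available runs of empty sites in the span of the block.

\emph{Originals.} Let $o_1<\dots<o_r$ be the empty sites of $S$ which are within distance $k$ of a visit to $B$ in $S$, and at distance more than $d_{2k}$ from all $2k$-markers. The record determines them, and $r\le3k\nu$. Since $\mu$ is non atomic, we can choose a Borel function $w(z)\in\{1,\dots,N\}^r$ which is uniformly distributed given the record, under $\mu|_{Y_{2k+3}}$. This is the \emph{word} of $S$. Write it on $o_1,\dots,o_r$.

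\emph{Copies.} In the $k$-span at each $(2k+1)$-marker of $S$, number the sites which are still empty from left to right. For $1\le i\le r$, write the $i$-th letter of the word on site number $u_k+ik^5$. The constant $u_k\in[1,\ell_k/2]$ will be chosen in Lemma~\ref{lem:leads}.

Stage $k$ fills at most $2k^{44}\nu$ sites of $S$, so all stages up to $k$ fill at most $k^{46}\nu$. By \eqref{eq:sizes}, the spans have room for the messages and the copies. The record of $S$ determines what was written in $S$ before stage $k$, the messages, and the positions of the originals and copies.

By Lemma~\ref{lem:markers}, a given site meets the distance requirements for an original at all large stages. So every site is eventually filled, and we obtain an equivariant map $y$.

Let $S_k=S_k(x)$ be the $k$-territory containing the origin. Let $Z_k$ be the union, over $2k\le j\le2k+3$, of the closed $d_j$-neighborhoods of the endpoints and midpoints of the $j$-blocks. Define
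\[
s_k(x)=\min\big(1,\ \operatorname{dist}(0,Z_k)/d_{2k}\big)
\]
if $S_k$ is occupied, and $s_k(x)=0$ otherwise. Then $|s_k(Tx)-s_k(x)|\le1/d_{2k}$, and $s_k(x)=1$ for all large $k$.

When $s_k(x)>0$, let $h,h',h''$ be the $2k$-, $(2k+1)$- and $(2k+2)$-markers nearest to the origin. They satisfy
\begin{equation}\label{eq:depths}
d_{2k}<|h|\le L_{2k},\qquad100L_{2k}<|h'|\le L_{2k+1},\qquad100L_{2k+1}<|h''|\le L_{2k+2},
\end{equation}
and the endpoints of $S_k$ have depth more than $100L_{2k+2}$. Every other $2k$-marker has depth at least $|h|+2d_{2k}$. Every other $(2k+1)$-marker has depth at least $|h'|+2d_{2k+1}$. The $k$-span at $h$ is the \emph{near span}, and it holds the \emph{near message}. The copy at $h'$ is the \emph{near copy}, with sites $c_1<\dots<c_r$. We call $o_i$ and $c_i$ \emph{partners}. The $(k+1)$-span at $h''$ is the \emph{next span}.

\begin{lem}\label{lem:read}
Let $s_k(x)>0$ and suppose that $y(x')=y(x)$ on the near span of $x$. Then $x'$ has the same territory $S_k$, with the same record, and $s_k(x')=s_k(x)$. If the codes also agree on the near copy, the words are equal. In particular $y$ is injective.
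\end{lem}

\begin{proof}
Brackets occur only at the ends of packets, and the length of a packet gives its stage. So the near span of $x$ contains a complete stage $k$ message of $x'$, from its packet $3$ to its packet $4$. A message determines the record and its own position in the territory. This proves the first two assertions.

If $y(x)=y(x')$ and $T^vx\in B$, it follows that $T^vx$ and $T^vx'$ lie in the same atom of $\mathcal Q_k$ for all large $k$. Hence $x=x'$.
\end{proof}

We also need to count brackets. An interval of length $L\le3L_{2k+3}$ meets at most four $k$-territories, and packets of later stages are longer than $k^{20}$. So the number of brackets in it is at most
\begin{equation}\label{eq:brackets}
4\ell_k+2Lk^{-20}+4.
\end{equation}
Use this when $L_{2k+1}<L\le L_{2k+3}$, and use the minimal packet length $k_0^{20}$ when $L\le L_{2k_0+1}$. It follows that every interval of length $L\ge2$ contains at most $6L(\log L)^{-10}+4$ brackets.

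\subsubsection{The weights}
We start from the \emph{basic weights}, which give $\kappa_t/M$ to each bracket and $(1-2\kappa_t/M)/N$ to each digit. They are modified by instructions.

An \emph{instruction of stage $k$} at a site $t$ consists of a strength $s\in[0,1]$ and a probability vector $\pi$. It replaces the current vector $q$ at $t$ by
\[
\frac{q+\omega\pi}{1+\omega},\qquad\omega=e^{-k^3}\big(e^{s(k^3+k^2)}-1\big).
\]
An instruction of strength $0$ does nothing and is regarded as absent. An instruction is \emph{exact} if $\pi$ is the point mass at $y_t(x)$. We use two properties.

\begin{itemize}
\item[(I1)] The new vector is at least $e^{-k^2}q/2$. If $s=1$, it is at least $(1-e^{-k^2})\pi$. An exact instruction does not lower the weight of $y_t(x)$.
\item[(I2)] For fixed $\pi$, and $q\ge e^{-k^3}$, the logarithm of the new weight of $\alpha$ is $1$-Lipschitz in $\log q(\alpha)$ and $2k^3$-Lipschitz in $s$.
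\end{itemize}
The last bound holds because $d\omega/ds=(k^3+k^2)(\omega+e^{-k^3})$ and $(\omega+e^{-k^3})\pi\le q+\omega\pi$.

For $k=k_0,k_0+1,\dots$, if $s_k(x)>0$, we give the following instructions in the order listed. They concern four disjoint sets of sites of $S_k$.

\begin{itemize}
\item[(A)] An exact instruction of strength $s_k$ at every site of a stage $k$ message other than the near one, and at every site $t$ filled before stage $k$ with $|t-h|\ge10L_{2k}$.
\item[(B)] Let $D^k$ be the function $D_x$ for the weights obtained so far, and put
\[
\Lambda_i=D^k(c_i)-D^k(o_i),\qquad\chi(v)=\min\big(1,(v/k^5-1)_+\big).
\]
Give exact instructions of strength $s_k\chi(\Lambda_i)$ at $c_i$ and of strength $s_k\chi(-\Lambda_i)$ at $o_i$.
\item[(C)] An exact instruction of strength $s_k$ at every site of a stage $k$ copy other than the near one.
\item[(D)] An instruction of strength $s_k$ at every site $t$ of the next span which is empty after stage $k$. Its vector comes from the following random filling of these sites. Choose a point according to $\mu|_{Y_{2k+3}}$, conditioned to have the record and word of $S_k$. Write the stage $k+1$ message which this point has in the corresponding span, and fill the remaining sites with independent uniform digits. Let $\pi$ be the conditional law of the letter at $t$, given that the filling agrees with $y(x)$ at the sites preceding $t$. If this event is null, let $\pi$ be uniform.
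\end{itemize}

The first part of the next lemma shows that each site receives finitely many instructions. The resulting vectors are the weights $q_t(x)$. They satisfy (W1).

\begin{lem}\label{lem:size}
The instructions of stage $k$ have depths in $[d_{2k},2L_{2k+3}]$, and those of type {\rm(B)} have depth at least $10L_{2k}$. For the final weights and for all intermediate ones, if $|t|\le3L_{2k+3}$ then all weights at $t$ are at least $e^{-k^3}$, and
\begin{equation}\label{eq:clock}
\big|D_x(t)-|t|\log N\big|\le d_{2k}/100.
\end{equation}
\end{lem}

\begin{proof}
We use induction along the construction. The statement about depths follows from \eqref{eq:depths}, except for an instruction at an original $o_i$. In that case $D^k(o_i)>D^k(c_i)$, and \eqref{eq:clock} for $D^k$ gives $|o_i|\ge10L_{2k}$.

Assume the statement about depths for the instructions given so far. Then a site receives at most two instructions. At depths up to $3L_{2k+3}$ they come from stages at most $k+1$, and the basic weights are at least $e^{-2k^2}$. So (I1) gives the lower bound.

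Stage $i$ has at most $\ell_i$ exact instructions and at most $\ell_{i+1}$ of type (D). Hence at most $3\ell_{k+1}$ sites of depth at most $3L_{2k+3}$ are instructed. Each instructed site and each bracket contributes at most $k^3$ to the error in \eqref{eq:clock}. The remaining error is at most $\log N+O(\sum_t\kappa_t)$. Now use \eqref{eq:sizes} and \eqref{eq:brackets}.
\end{proof}

Two consequences will be used repeatedly. First, partners on the same side have $|\Lambda_i|\ge d_{2k}/2$, because originals are far from the markers. Second, the sites numbered in the construction of the near copy receive no instruction before step (B) of stage $k$. Each of them therefore adds at least $\log N\ge1$ to $D^k$.

\begin{lem}\label{lem:W2}
The weights satisfy {\rm(W2)}.
\end{lem}

\begin{proof}
For the basic weights, the digits contribute a fixed convergent series with sum at most $5/M$. A bracket contributes at most $3/|t|$, and nothing if $|t|<t_0$. By the count of brackets, those of depth at least $n$ contribute $O(1/\log n)$. So for large $t_0$ the basic weights satisfy (W2) with $\eta/2$ in place of $\eta$.

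We show by induction that stage $k$ adds $O(k^{-2})$ to $\eta_0$, with a constant depending only on $M$. Identify the site $t$ of $x$ with the site $t-1$ of $Tx$. If $s_k$ is positive at one of these points, both have the same territory and the same nearest markers, and only the strengths of the instructions can differ. By (I2) it suffices to show that the strengths change by $O(k^{-5})$ in total.

The change of $s_k$ contributes at most $(\ell_k+\ell_{k+1})/d_{2k}\le2k^{-10}$. By the induction hypothesis and \eqref{eq:shift}, each $\Lambda_i$ changes by at most $3\log M$. So $\chi(\pm\Lambda_i)$ changes by $O(k^{-5})$, and only if $|\Lambda_i|\le3k^5$. Such partners lie on opposite sides. Since $o_i$ and $c_i$ both increase with $i$, among these pairs $\Lambda_i$ is monotone in $i$, with steps of at least $k^5$. So at most seven pairs contribute.

Thus $\eta_0\le\eta$ for large $k_0$. Stage $k$ affects only depths up to $2L_{2k+3}+1$, so $\eta_n\to0$.
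\end{proof}

\subsubsection{Dependence between the two sides}
The instructions (B) are defined through $D^k$, but they themselves change $D$. The next lemma shows that this does no harm. It relies on the word being copied in order.

\begin{lem}\label{lem:order}
Suppose that $t$ has an instruction {\rm(B)} of stage $k$, and that its partner $t'$ is on the other side. Then the final weights satisfy $D_x(t)\ge D_x(t')+k^5$.
\end{lem}

\begin{proof}
By symmetry, assume that the near copy is on the positive side. Let $H=|h'|+\ell_k+d_{2k}$. If $|t|>H$, then $t'$ is in the near copy and $|t'|\le|t|-d_{2k}$, so \eqref{eq:clock} gives the claim.

Let $|t|\le H$. Then also $|t'|\le H$: either $t'$ is in the near copy, or $t$ is, and then $D^k(t')<D^k(t)$ and \eqref{eq:clock} apply. At depths up to $H$, the only instructions after step (A) of stage $k$ are those of step (B) of that stage. They are exact, so $D_x(t')\le D^k(t')$.

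Let $t_*$ be the site nearest to the origin, on the side of $t$, which has such an instruction. Let $t_*'$ be its partner. Then
\[
D_x(t)\ge D_x(t_*)=D^k(t_*)\ge D^k(t_*')+k^5.
\]
If $t<0$, then $t\le t_*$ are originals, so $0<t'\le t_*'$. If $t>0$, then $t$ is in the near copy. So is $t_*$, because an instructed original on the positive side lies beyond the whole near copy. Hence $t_*'\le t'<0$. In both cases $D^k(t_*')\ge D^k(t')\ge D_x(t')$.
\end{proof}

\begin{lem}\label{lem:W3}
The weights satisfy {\rm(W3)}.
\end{lem}

\begin{proof}
We first prove a statement of locality by induction on $k$.

\smallskip
$(*)$ \emph{If $y(x)=y(x')$ on $[-3L_{2k},3L_{2k}]$ and at the sites preceding $t$, then $x$ and $x'$ have the same instructions at $t$, up to and including step {\rm(A)} of stage $k$.}
\smallskip

For step (A) of stage $k$, and for steps (C) and (D) of stage $k-1$, this follows from Lemma~\ref{lem:read}. Suppose that one of the points has an instruction (B) of stage $k-1$ at $t$. By \eqref{eq:clock}, the partner has depth at most $3L_{2k-1}$. The other point has the same pair of partners by Lemma~\ref{lem:read}, and the same letter at the partner. By induction it has the same values of $D^{k-1}$ at both sites. So it has the same instruction, and $(*)$ follows.

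Now let $y(x)=y(x')$ on $[-m,n)$ and $q_n(x)\ne q_n(x')$. The other half of (W3) is symmetric. One of the points, say $x$, has an instruction at $n$, of some stage $k$, which the other does not have.

Suppose it is of type (A), (C) or (D). By Lemma~\ref{lem:read} it is determined by the letters preceding $n$, the letters in the near span and, for (C) and (D), the letters in the near copy. The sites involved in the last two groups have depth at most $n-d_{2k}$. One of them must be outside $[-m,n)$, so $m\le n-d_{2k}$. By \eqref{eq:clock},
\begin{equation}\label{eq:margin}
D_x(n)\ge D_x(-m-1)+k^5.
\end{equation}

Suppose it is of type (B), so that $n\ge10L_{2k}$. If $m\le3L_{2k}$, then \eqref{eq:clock} again gives \eqref{eq:margin}. Otherwise $(*)$ and Lemma~\ref{lem:read} show that the partner $t'$ of $n$ is outside $[-m,n)$. A partner on the same side would precede $n$, so $t'\le-m-1$. Now \eqref{eq:margin} follows from Lemma~\ref{lem:order}.

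Since $n+1\le e^{k^2}$, we obtain $a_n(x)\le e^{-k^5}b_m(x)\le\varepsilon(n+1)^{-3}b_m(x)$.
\end{proof}

\subsubsection{Comparison of measure and area}
At a typical point, one member of every pair of partners should be predicted with full strength. This is the purpose of the constants $u_k$.

\begin{lem}\label{lem:leads}
The $u_k$ can be chosen so that, for almost every $x$ and all large $k$, all the numbers $\Lambda_i$ of stage $k$ satisfy $|\Lambda_i|\ge2k^5$.
\end{lem}

\begin{proof}
Suppose that the earlier stages are complete and the messages of stage $k$ are written. Put the digit $1$ on all empty sites, and let $\tilde D$ be the function $D^k$ computed from this provisional sequence. It does not depend on $u_k$.

Fix $x$ with $s_k(x)>0$. As $u_k$ varies, $\tilde D(o_i)$ is constant, while $\tilde D(c_i)$ is monotone with steps of at least $1$. So at most $3k\nu(S_k)(4k^5+1)$ values of $u_k$ give $|\tilde D(c_i)-\tilde D(o_i)|\le2k^5$ for some $i$. By \eqref{eq:sizes} this is less than a fraction $k^{-2}$ of all values. By Fubini's theorem, we can choose $u_k$ so that the set of $x$ for which it happens has measure at most $k^{-2}$.

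If $s_l(x)>0$ for all $l\ge k$, there is no packet of a stage after $k$ at depths up to $3L_{2k+1}$. In this range, which contains $S_{k-1}$, the sequence $y(x)$ differs from the provisional one only in digits outside packets, at sites with no exact instruction before step (B) of stage $k$. Neither the basic weights nor the laws in (D) distinguish between such digits. So $D^k=\tilde D$ in this range. For originals of greater depth, $|\Lambda_i|\ge2k^5$ by \eqref{eq:clock}. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lem}\label{lem:W4}
The weights satisfy {\rm(W4)}.
\end{lem}

\begin{proof}
Let $G$ be the set of $x\in B$ such that, at every stage $k\ge k_1$, we have $s_k(x)=1$ and $|\Lambda_i|\ge2k^5$ for all $i$. Fix $k_1\ge k_0$ with $\mu(G)>0$. We verify (W4) for $j=2L_{2k+1}$, $k>k_1$. The constants $c,C>0$ below may depend on $k_1$.

Let $x\in G$ and $W=[-m,n)$ with $m,n\in[j,3j]$. Then $W\subset S_k$, and $W$ contains the near span and near copy of stage $k$. It meets no span of a later stage. Let $V$ be the set of sites of $W$ which are empty after stage $k$. Let $r_i$ be the length of the word $w_i$ of $S_i$. Let $p_i$ be the probability, in the random filling (D) of stage $i$, of the message which $x$ has in its next span. We show that both sides of (W4) can be compared with
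\[
\Pi=N^{-|V|}\prod_{k_1<i\le k}N^{-r_i}\prod_{k_1<i<k}p_i.
\]

\emph{The measure is at most $C\Pi$.} For a point of $B$, let $\sigma_i$ consist of the record of $S_i$ and the position $v$ of the origin in $S_i$. Then $\sigma_{i+1}$ determines $(\sigma_i,w_i)$. Given $\sigma_i$, knowing $\sigma_{i+1}$ is the same as knowing the message in the next span.

An atom of $\sigma_i$ is the image under $T^v$ of the set of points of $Y_{2i+3}$ with a given record. Since $v$ is a visit to $B$, the derivative $T^{v\prime}$ varies on this set by a factor of at most $e^{1/i^2}$. Therefore
\begin{equation}\label{eq:cond}
\mu(w_i=w\mid\sigma_i)\le e^{1/i^2}N^{-r_i}
\end{equation}
for each word $w$, and, on the atom of $(\sigma_i,w_i)$ which contains $x$,
\[
\mu\big(\sigma_{i+1}=\sigma_{i+1}(x)\mid\sigma_i,w_i\big)\le e^{1/i^2}p_i.
\]
So the atom $\Omega$ of $(\sigma_k,w_k)$ which contains $x$ has measure at most $CN^{|V|}\Pi$.

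For $i>k$ let $V_i$ be the set of sites of $V$ which are originals of stage $i$. It is determined by $\sigma_i$. By \eqref{eq:cond}, the products
\[
\prod_{k<i\le l}e^{-1/i^2}N^{|V_i|}\,1\{y=y(x)\text{ on }V_i\},\qquad l\ge k,
\]
form a supermartingale on $\Omega$ which starts at $1$. Let $x'\in G$ agree with $x$ on $W$. Then $x'\in\Omega$ by Lemma~\ref{lem:read}. No span of $x'$ of a stage after $k$ meets $W$, so the sets $V_i(x')$ partition $V$. Thus the products converge at $x'$ to a limit of at least $cN^{|V|}$. By Fatou's lemma, the set of these $x'$ has measure at most $CN^{-|V|}\mu(\Omega)\le C\Pi$.

\emph{The product $a_nb_m$ is at least $c\Pi$.} It is the product of the weights of the letters $y_t(x)$, $t\in W$. By Lemma~\ref{lem:size}, the sites of $S_{k_1}$ contribute at least a constant. Consider the other sites of $W$.

Call a site \emph{predicted} if it receives an exact instruction of strength $1$. Any later instruction at it is also exact, because (D) concerns only empty sites. By (I1) and \eqref{eq:sizes}, the predicted sites together contribute at least a constant.

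Let $t\in W\setminus S_{k_1}$ be filled at stage $i\le k$, and let $l>k_1$ be least with $t\in S_l$. If $i<l$, then $|t|\ge100L_{2l}$ because $t\notin S_{l-1}$, and $t$ is predicted by step (A) of stage $l$. If $i\ge l$, then $t\in S_i$. In that case $t$ is predicted by (A) or (C), unless it is in the near message of stage $i$ or is one of a pair of partners of stage $i$. By the definition of $G$, one member of each pair is predicted. So, apart from the near messages, at most
\[
|V|+\sum_{k_1<i\le k}r_i
\]
sites of $W\setminus S_{k_1}$ are not predicted. All of them carry digits.

The near message of stage $k_1+1$ lies in $S_{k_1}$. For $k_1<i<k$, the near message of stage $i+1$ lies in the next span of stage $i$. The sites there which receive an instruction (D) receive no later instruction. They carry this message and some number $e_i$ of further digits. By (I1) they contribute at least
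\[
(1-e^{-i^2})^{\ell_{i+1}}\,p_i\,N^{-e_i}.
\]
Each remaining site contributes at least its basic weight $(1-2\kappa_t/M)/N$. Multiplying these bounds gives $a_n(x)b_m(x)\ge c\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition on $\rho$ yields a sparse set, by Lemma~\ref{lem:sparse} with $\xi=1$. By Lemmas~\ref{lem:read}--\ref{lem:W4}, $T$ has a code and weights satisfying (W1)--(W4). Proposition~\ref{prop:geometry} gives an Anosov model $(f,E)$.

Near a density point of $E$, take a small square in which $E$ has relative area more than $1-\beta/2$. There is a smooth diffeomorphism of $\TT^2$ which maps it affinely onto a square of area more than $1-\beta/2$. Conjugating by this diffeomorphism gives a model with $\Leb(E)>1-\beta$.
\end{proof}

\section{Examples}

\subsection{Type $\mathrm{III}_1$ Bernoulli shifts}
Let $0<c\le1/6$, and consider the half stationary product measure on $\{0,1\}^\ZZ$ with
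\[
P_k(0)=\tfrac12+\frac c{\sqrt k}\quad(k\ge1),\qquad P_k(0)=\tfrac12\quad(k\le0).
\]
Then
\[
c^2\log n\le\sum_k\big(P_k(0)-P_{k-n}(0)\big)^2\le2c^2\log n+O(1).
\]
By \cite[Proposition 4.1]{VW}, a non singular shift with marginals in $[1/3,2/3]$ is conservative if $\sum_n\exp\big(-16\sum_k(P_k(0)-P_{k-n}(0))^2\big)=\infty$. This holds here since $32c^2<1$. By \cite{Ko1}, a conservative half stationary shift with $\sum_k(P_k(0)-\frac12)^2=\infty$ is ergodic of type $\mathrm{III}_1$. Since $d(n)\ge c^2\log n$, Corollary~\ref{cor:bernoulli} gives an Anosov model for each of these shifts.

\subsection{Odometers}
Consider the dyadic odometer with the measure $(p,1-p)^{\mathbb N}$, where $0<p<1/2$. It is of type $\mathrm{III}_\lambda$ with $\lambda=p/(1-p)$. Fix $p<p'<1/2$, and let $B$ be the set of sequences which have at most $p'n$ zeros among their first $n$ digits, for all $n\ge n_0$. For large $n_0$ it has positive measure.

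Any $2^n$ consecutive points of an orbit run once through all initial words of length $n$. Hence at most $2^{\alpha n}$ of them are in $B$, for some $\alpha<1$ and all large $n$. So $B$ is sparse. In the resulting Anosov model, the bounded eigenfunctions of $f|_E$ separate points.

\subsection{Infinite measure preserving transformations}
Corollary~\ref{cor:infinite} applies to the shift of every irreducible recurrent Markov chain with a state $i$ such that $\sum_{n\le L}p^{(n)}_{ii}=O(L(\log L)^{-102})$. For the simple random walks on $\ZZ$ and $\ZZ^2$ these sums are of order $\sqrt L$ and $\log L$.

The Hajian--Kakutani transformation \cite{HK} is a tower over the measure preserving dyadic odometer, and its base is visited $O(\sqrt L)$ times in any interval of length $L$. So a $C^1$ Anosov diffeomorphism can have an absolutely continuous, conservative, ergodic invariant measure of zero Krengel entropy.

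\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:markers}]
An aperiodic Borel automorphism has, for every $r$, a Borel set which meets every orbit and has return times $r$ or $r+1$. To see this, take a maximal Borel set with return times at least $r^2$, and cut each return interval into pieces of lengths $r$ and $r+1$. Applying this to $T$ with $r=L_{j_0}$ gives $Y_{j_0}$.

Given $Y_{j-1}$, apply it to the induced map $R$ on $Y_{j-1}$ with $r=j^3$, obtaining a set $Y$. We take $Y_j=R^iY$ for a suitable $i$. For any $i$, the $j$-blocks have lengths between $L_j$ and $(L_{j_0}+1)\prod_{j_0<l\le j}(l^3+1)\le2L_j$.

Fix $x$, and call $i$ \emph{bad} if the origin is within $2d_j=2jL_{j-1}$ of an endpoint or the midpoint of its $j$-block. As $i$ increases, the $j$-blocks move to the right. Each covers the origin for at least $j^3$ consecutive values of $i$, and at each step its endpoints and midpoint advance by at least $L_{j-1}$. So at most $3(4j+1)$ of these values are bad, and the bad values have upper density at most $13/j^2$. Integrating over $x$, we find an $i$ which is bad only on a set of measure at most $14/j^2$. The Borel--Cantelli lemma completes the proof.
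\end{proof}

\begin{thebibliography}{BKV}

\bibitem[Aa]{Aa} J. Aaronson. An introduction to infinite ergodic theory. Mathematical Surveys and Monographs 50, Amer. Math. Soc., 1997.

\bibitem[BKV]{BKV} M. Bj\"orklund, Z. Kosloff, S. Vaes. Ergodicity and type of nonsingular Bernoulli actions. Invent. Math. 224 (2021), 573--625.

\bibitem[Bo]{Bo} R. Bowen. A horseshoe with positive measure. Invent. Math. 29 (1975), 203--204.

\bibitem[BH]{BH} H. Bruin, J. Hawkins. Examples of expanding $C^1$ maps having no $\sigma$-finite invariant measure equivalent to Lebesgue. Israel J. Math. 108 (1998), 83--107.

\bibitem[DS]{DS} A. I. Danilenko, C. E. Silva. Ergodic theory: nonsingular transformations. arXiv:0803.2424.

\bibitem[GO]{GO} B. M. Gurevich, V. I. Oseledets. Gibbs distributions, and the dissipativity of U-diffeomorphisms. Dokl. Akad. Nauk SSSR 209 (1973), 1021--1023.

\bibitem[HK]{HK} A. Hajian, S. Kakutani. Example of an ergodic measure preserving transformation on an infinite measure space. In: Contributions to Ergodic Theory and Probability, Lecture Notes in Math. 160, Springer, 1970.

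\bibitem[Ham]{Ham} T. Hamachi. On a Bernoulli shift with nonidentical factor measures. Ergodic Theory Dynam. Systems 1 (1981), 273--283.

\bibitem[Ho]{Ho} M. Hochman. Slow entropy and differentiable models for infinite-measure preserving $\ZZ^k$ actions. Ergodic Theory Dynam. Systems 32 (2012), 653--674.

\bibitem[Kat]{Kat} Y. Katznelson. The action of diffeomorphism of the circle on the Lebesgue measure. J. Analyse Math. 36 (1979), 156--166.

\bibitem[Ko1]{Ko1} Z. Kosloff. On the $K$ property for Maharam extensions of Bernoulli shifts and a question of Krengel. arXiv:1202.1788.

\bibitem[Ko2]{Ko2} Z. Kosloff. Conservative Anosov diffeomorphisms of $\TT^2$ without an absolutely continuous invariant measure. arXiv:1410.7707.

\bibitem[Kre]{Kre} U. Krengel. Transformations without finite invariant measure have finite strong generators. In: Contributions to Ergodic Theory and Probability, Lecture Notes in Math. 160, Springer, 1970.

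\bibitem[OAI]{OAI} OpenAI. A zero-entropy system without a smooth positive-volume model. Preprint, September 2026, github.com/openai/math.

\bibitem[RY]{RY} C. Robinson, L.-S. Young. Nonabsolutely continuous foliations for an Anosov diffeomorphism. Invent. Math. 61 (1980), 159--176.

\bibitem[St]{St} E. M. Stein. Singular integrals and differentiability properties of functions. Princeton University Press, 1970.

\bibitem[VW]{VW} S. Vaes, J. Wahl. Bernoulli actions of type $\mathrm{III}_1$ and $L^2$-cohomology. Geom. Funct. Anal. 28 (2018), 518--562.

\bibitem[Wh]{Wh} H. Whitney. Analytic extensions of differentiable functions defined in closed sets. Trans. Amer. Math. Soc. 36 (1934), 63--89.

\end{thebibliography}
\end{document}
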